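# $L(\mathbb R)$ absoluteness under stationary set preserving forcings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that $L(\mathbb R)$ absoluteness under stationary set preserving forcings, or under reasonable forcings, yields inner models with Woodin cardinals, and $\boldsymbol\Pi^1_2$ determinacy in every set-generic extension. The previous lower bound was a strong cardinal. The same conclusions follow if every set of reals in $L(\mathbb R)$ is universally Baire.

## 0 Introduction.

Given enough large cardinals, no set forcing changes the theory of $L(\mathbb R)$. By a theorem of Steel and Woodin, this invariance in turn gives determinacy in $L(\mathbb R)$ (see [St02]). Their argument collapses $\omega_1$. Schindler [Sch99] asked how much determinacy can be recovered from the theorems of Neeman and Zapletal [NZ98], [NZ01], which concern forcings that preserve $\omega_1$. We begin with the terminology.

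**Definition 0.1** Let $\mathcal F$ be a class of posets. $L(\mathbb R)$ is *absolute under* $\mathcal F$ if $L(\mathbb R)^V$ and $L(\mathbb R)^{V[G]}$ satisfy the same statements about reals of $V$ whenever $G$ is generic for a member of $\mathcal F$. The *anti coding theorem holds for* $\mathcal F$ if, for all such $G$, these two models contain the same sets of ordinals from $V$.

**Definition 0.2** A poset is *stationary set preserving* if it preserves every stationary subset of $\omega_1$. It is *reasonable* [FM95] if for every uncountable $\lambda$ it forces $([\lambda]^\omega)^V$ to be stationary.

Both classes contain all proper posets. Neeman and Zapletal derive absoluteness, even with ordinal parameters, and the anti coding theorem for all reasonable forcings from large cardinals.

The main theorem of [Sch99] (see also [Sch01a]) shows that absoluteness under proper forcings is equiconsistent with a remarkable cardinal, and so gives no $\Pi^1_1$ determinacy. The strength is the same for semi-proper forcings [Sch04] and for forcings of the form $\sigma$-closed $*$ c.c.c. [NN]. For stationary set preserving and for reasonable forcings, the best lower bound we know of is an inner model with a strong cardinal [Sch01b]. It is obtained by forcing a projective well-ordering of the reals. That method cannot reach a Woodin cardinal, since Woodin forced projective absoluteness from infinitely many strong cardinals. We prove the following.

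**Theorem 0.3** *Assume one of the following.*

1. *$L(\mathbb R)$ is absolute under stationary set preserving forcings.*
2. *$L(\mathbb R)$ is absolute under reasonable forcings.*
3. *$V\neq L(\mathbb R)$, and the anti coding theorem holds for reasonable forcings.*
4. *Every set of reals in $L(\mathbb R)$ is universally Baire.*

*Then every set has a sharp. Moreover, in $V$ and in all its set-generic extensions, every real belongs to an inner model with a Woodin cardinal, and $\boldsymbol\Pi^1_2$ determinacy holds.*

Some proviso is needed in (3), because the anti coding theorem is trivially true in $L$.

The proof has two parts. Call a countable elementary submodel of $H_\theta$ *full* if its collapse misses no set which $\mathrm{HOD}^{L(\mathbb R)}$ constructs from one of its elements (see 2.1). In Section 3 we show that any missing set, however it arises, can be used to code $H_\theta$ into $L(\mathbb R)$. Absoluteness therefore produces many full models. For proper forcings this strengthens the lower bound half of Schindler's theorem, with $\mathrm{HOD}^{L(\mathbb R)}$ in the place of $L$. In Section 4 we show that the supply of full models given by (1)–(4) contradicts weak covering for the core model of $\mathrm{HOD}^{L(\mathbb R)}$. The core model of $V$ is never used.

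The optimal conclusion would be $\mathrm{AD}^{L(\mathbb R)}$. We do not prove this; the obstacle is described at the end of Section 5.

Coding by specializing a tree goes back to Harrington and Shelah [HS85], and Neeman and Norwood [NN] brought it to the present subject. Our treatment of branches is modelled on Baumgartner's [Ba84] and on the guessing model argument of Viale and Weiß [VW11]. Combining Vopěnka's theorem with the forcing invariance of the core model is a familiar device in core model theory (cf. [St05]).

## 1 Preliminaries.

We work in ZFC. Reals are subsets of $\omega$, and countable tuples of reals and integers are identified with reals in a fixed recursive way. We write
$$\mathcal H=\mathrm{HOD}^{L(\mathbb R)}.$$
For a set of ordinals $b\in L(\mathbb R)$, let $\mathcal H[b]$ be the least inner model which includes $\mathcal H$ and contains $b$. It satisfies ZFC. Both $\mathcal H[b]$ and a canonical well-ordering of it are definable in $L(\mathbb R)$, uniformly from $b$.

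**Lemma 1.1** (Vopěnka) *If $b,c\in L(\mathbb R)$ are sets of ordinals and $c\in\mathcal H[b]$, then $\mathcal H[b]$ is a set-generic extension of $\mathcal H[c]$.*

Proof. Let $b\subseteq\gamma$, and work in $L(\mathbb R)$. The Boolean algebra of ordinal definable subsets of $\mathcal P(\gamma)$ has an ordinal definable isomorphic copy in $\mathcal H$. The members containing $b$ give an $\mathcal H$-generic ultrafilter from which $b$ can be computed. Now apply the intermediate model theorem to $\mathcal H\subseteq\mathcal H[c]\subseteq\mathcal H[b]$. $\square$ (1.1)

We use the main theorem of [JS13], relativized to a real.

**Theorem 1.2** (Jensen, Steel) *Let $x$ be a real which belongs to no proper class inner model with a Woodin cardinal. Then a fixed formula with parameter $x$ defines an inner model $K(x)$ such that*

(a) *the formula defines the same model in every set-generic extension, and*

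(b) *$(\lambda^+)^{K(x)}=\lambda^+$ for every singular cardinal $\lambda$.*

We also need two classical forcings.

**Lemma 1.3** ([BMR70]) *If a tree has no uncountable chain, then a c.c.c. poset adds a map from the tree to $\omega$ which is injective on chains.*

For a real $r$ and $n<\omega$, let $a_{r,n}\subseteq\omega$ be the set of codes for the pairs $(\chi_r\restriction m,n)$, $m<\omega$, where $\chi_r$ is the characteristic function of $r$. These sets are pairwise almost disjoint. For a real $x$ put
$$\Phi_x(r)=\{n: x\cap a_{r,n}\text{ is finite}\}.$$

**Lemma 1.4** (Almost disjoint coding, [JSo70]) *For each partial function $h$ from reals to reals, a c.c.c. poset adds a real $x$ with $h\subseteq\Phi_x$. Its conditions are hereditarily countable, and whether a condition lies in the generic filter can be read off from $x$.*

The next lemma is well known; compare [Sch99, §4].

**Lemma 1.5** *If $L(\mathbb R)$ is absolute under proper forcings, then it contains no $\omega_1$-sequence of distinct reals.*

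Proof. Otherwise, minimizing ordinal parameters, there is such a sequence $(r_\alpha:\alpha<\omega_1)$ which is definable in $L(\mathbb R)$ from a real. Force with $\mathrm{Col}(\omega_1,\mathbb R)$, and choose $B\subseteq\omega_1$ with $HC\subseteq L[B]$. Then use 1.4 to add $x$ with $\alpha\in B\Leftrightarrow 0\in\Phi_x(r_\alpha)$ for all $\alpha$. The resulting model $W$ is a proper extension of $V$.

By absoluteness, the same definition yields the same sequence in $L(\mathbb R)^W$. So $B\in L(\mathbb R)^W$. Every real of $W$ has a hereditarily countable name for the last forcing, and hence lies in $L[B,x]$. Thus $L(\mathbb R)^W$ has a well-ordering of the reals.

But after adding $\omega_1$ Cohen reals to $V$, the model $L(\mathbb R)$ has no such well-ordering, by homogeneity. This contradicts absoluteness. $\square$ (1.5)

## 2 Full models.

Throughout, $\theta\geq\omega_2$ is regular. For countable $X\prec H_\theta$, let $\pi_X:M_X\to X$ be the inverse of the transitive collapse. When $X$ is understood, we write $\bar y=\pi_X^{-1}(y)$.

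**Definition 2.1** A countable $X\prec H_\theta$ is *full* if
$$\mathcal P(\gamma)\cap\mathcal H[b]\subseteq M_X$$
whenever $\gamma\in M_X$ is an ordinal, $b\in M_X$, and $b\subseteq\gamma$.

**Lemma 2.2** *Let $X\prec H_\theta$ be full, and let $\lambda\in X$ be an infinite cardinal with $2^\lambda<\theta$. There is a set of ordinals $b\in M_X$ such that*
$$\mathcal P(\bar\lambda)\cap\mathcal H[b]=\mathcal P(\bar\lambda)\cap M_X.$$
*Consequently $\bar\lambda$ is a cardinal of $\mathcal H[b]$, it is singular there if $\lambda$ is singular, and*
$$(\bar\lambda^+)^{\mathcal H[b]}=\mathrm{otp}(X\cap\lambda^+).$$

Proof. Let $B\in X$ be a subset of $2^\lambda$ which codes an enumeration of $\mathcal P(\lambda)$ by Gödel pairing, and put $b=\bar B$. Then $\mathcal P(\bar\lambda)\cap M_X\subseteq L[b]$. Fullness gives the other inclusion. The rest follows because well-orderings of $\bar\lambda$, and maps from ordinals below $\bar\lambda$ into $\bar\lambda$, are coded by subsets of $\bar\lambda$. $\square$ (2.2)

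**Definition 2.3** By $(\dagger)$ we denote the following statement. For all sufficiently large regular $\theta$ there are a stationary $S\subseteq\omega_1$ and a club $C\subseteq[H_\theta]^\omega$ such that every $X\in C$ with $X\cap\omega_1\in S$ is full.

This gives a consequence which the mere stationarity of the full models does not.

**Lemma 2.4** *Assume $(\dagger)$. Let $\lambda$ be an uncountable cardinal and let $y$ be a set. For all sufficiently large regular $\theta$ there are full $X,X'\prec H_\theta$, both containing $\lambda$ and $y$, such that*
$$X\cap\lambda=X'\cap\lambda\quad\text{and}\quad \mathrm{otp}(X\cap\lambda^+)<\mathrm{otp}(X'\cap\lambda^+).$$

Proof. Let $S,C$ be as in 2.3. Fix countably many finitary functions on $H_\theta$, including Skolem functions and the constants $\lambda,y$, such that every countable set closed under them lies in $C$. Let $Y\supseteq\lambda$ be closed under these functions and of size $\lambda$. Then $\delta=Y\cap\lambda^+$ is an ordinal below $\lambda^+$.

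Choose a countable $X'$ closed under the functions, with $\delta\in X'$ and $X'\cap\omega_1\in S$. Put $X=X'\cap Y$. Then $X$ is closed under the functions and $X\cap\lambda=X'\cap\lambda$. So both models are full. Finally, $X\cap\lambda^+=X'\cap\delta$ is a proper initial segment of $X'\cap\lambda^+$. $\square$ (2.4)

We shall need to select witnesses to the failure of fullness.

**Definition 2.5** Consider triples $(M,\gamma,b)$ with $M$ countable and transitive and $b\subseteq\gamma<\omega_1$. A *key function* is a partial function $k$ which is defined at such a triple exactly if $(\mathcal P(\gamma)\cap\mathcal H[b])\setminus M$ is nonempty, and which then picks an element of this set. The *canonical* key function $k_0$ picks the least element in the canonical well-ordering of $\mathcal H[b]$.

Notice that $k_0$ is definable in $L(\mathbb R)$ without parameters.

## 3 $L(\mathbb R)$ absoluteness.

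Let $E$ be a stationary set of countable elementary submodels of $H_\theta$. Following [FJ98], call $E$ *projective stationary* if $\{X\in E:X\cap\omega_1\in S\}$ is stationary for each stationary $S\subseteq\omega_1$.

We add a continuous chain through $E$ with the decorated side conditions of [Ne14]. A condition in $P_E$ is a finite sequence $((X_i,d_i):i<n)$ such that $X_i\in E$, each $d_i$ is a finite subset of $H_\theta$, and $(X_i,d_i)\in X_{i+1}$ for $i+1<n$. We put $q\leq p$ if for every entry $(X,d)$ of $p$ there is an entry $(X,d')$ of $q$ with $d\subseteq d'$. The next lemma collects standard facts; part (c) is an instance of Mitchell's approximation argument [Mi06].

**Lemma 3.1** (a) *$P_E$ is reasonable and preserves $\omega_1$. It is stationary set preserving if $E$ is projective stationary, and proper if $E$ contains a club.*

(b) *The models occurring in a generic $G\subseteq P_E$ form a continuous increasing chain $(X_\alpha:\alpha<\omega_1)$ with union $H_\theta^V$.*

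(c) *If $Z\in V[G]$ is a subset of some $\gamma<\theta$, and $Z\cap X_\alpha\in V$ for all $\alpha<\omega_1$, then $Z\in V$.*

Proof. If $p\in P_E\cap X$ and $X\in E$, then $p^\frown(X,\emptyset)$ extends $p$. If $X$ occurs in $q$, let $q\restriction X$ be the part of $q$ before $X$; it belongs to $X$. We have:

$(*)$ Every $r\in P_E\cap X$ with $r\leq q\restriction X$ is compatible with $q$.

Indeed, $r$ followed by the entries of $q$ from $X$ on is a common extension.

(a) Let $\chi$ be large and regular, and let $Y\prec H_\chi$ be countable with $P_E\in Y$ and $X=Y\cap H_\theta\in E$. By $(*)$, every condition in which $X$ occurs is $(Y,P_E)$-generic. So every $p\in P_E\cap Y$ has a $(Y,P_E)$-generic extension.

Such $Y$ form a stationary set. A $(Y,P_E)$-generic condition forces that $Y\cap\mathrm{Ord}$ is closed under every finitary function on ordinals named in $Y$. This gives reasonableness and the preservation of $\omega_1$. If $E$ is projective stationary, we can take $Y\cap\omega_1$ in any given stationary set, which is therefore preserved. If $E$ contains a club, then club many $Y$ are as above.

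(b) The models in $G$ are linearly ordered by $\in$, and they cover $H_\theta^V$ by density. The map $X\mapsto X\cap\omega_1$ is strictly increasing and cofinal in $\omega_1$, so the order type is $\omega_1$.

Let $\alpha$ be a limit and $y\in X_\alpha$. Given a condition in which $X_0$ and $X_\alpha$ occur, we may add $y$ to the finite set attached to the model immediately before $X_\alpha$. So some member of $G$ has an entry $(X_\beta,d)$ with $\beta<\alpha$ and $y\in d$. Extending it within $G$ to a condition in which $X_{\beta+1}$ occurs, we get $y\in X_{\beta+1}$.

(c) Suppose $p$ forces that $\dot Z\subseteq\gamma$ is a counterexample. Take $Y$ and $X$ as in (a), with $p,\dot Z,\gamma\in Y$. Let $q\leq p^\frown(X,\emptyset)$ decide $\dot Z\cap X$. The condition $q\restriction X$ extends $p$, so it forces $\dot Z\notin V$. By elementarity there are $\xi\in X\cap\gamma$ and $r_0,r_1\in X$ below $q\restriction X$ which decide "$\xi\in\dot Z$" in opposite ways. By $(*)$ both are compatible with $q$, a contradiction. $\square$ (3.1)

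We now come to the coding argument.

**Lemma 3.2** *Suppose that no member of $E$ is full, and let $k$ be a key function. There is a $P_E$-name $\dot Q$ for a c.c.c. poset such that every extension $W$ of $V$ by $P_E*\dot Q$ has the following property.*

*Suppose that $L(\mathbb R)^W$ contains a partial function $k^*$ which agrees with $k$ on all triples from $V$, both in being defined and in value. Then $L(\mathbb R)^W$ contains $H_\theta^V$ and an $\omega_1$-sequence of distinct reals.*

Proof. Let $G$ be $P_E$-generic, with chain $(X_\alpha:\alpha<\omega_1)$. Write $\pi_\alpha:M_\alpha\to X_\alpha$ for $\pi_{X_\alpha}$, and put $\pi_{\beta\alpha}=\pi_\alpha^{-1}\circ\pi_\beta$ for $\beta<\alpha$. Each $M_\alpha$ and each $\pi_\alpha$ belongs to $V$. In $V[G]$ choose bijections $e_\alpha:\omega\to M_\alpha$, and reals $u_\alpha$ coding
$$\big(\alpha,\ e_\alpha,\ (\pi_{\beta\alpha}:\beta<\alpha)\big).$$
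We shall make $(u_\alpha:\alpha<\omega_1)$ definable from $k^*$ and two reals.

Let $T$ consist of all $(\gamma,\beta,s)$ such that $\beta<\omega_1$, $\gamma\in X_\beta\cap\theta$, $s\in V$, and $s\subseteq X_\beta\cap\gamma$. We make $T$ a tree by setting
$$(\gamma,\beta,s)<(\gamma',\beta',s')\iff \gamma=\gamma',\ \beta<\beta',\text{ and } s=s'\cap X_\beta .$$
Call $(\gamma,\beta,s)$ *new* if there are no $\xi<\beta$ and $Z\in X_\xi$ with $Z\subseteq\gamma$ and $Z\cap X_\beta=s$.

*Claim 1.* There is no uncountable chain of new nodes.

Proof. All nodes of such a chain have the same first coordinate $\gamma$. Let $Z\subseteq\gamma$ be the union of their third coordinates. Then $Z\cap X_\beta=s$ for each $(\gamma,\beta,s)$ in the chain, so $Z\cap X_\beta\in V$ for all $\beta<\omega_1$. By 3.1(c), $Z\in V$. Hence $Z\in H_\theta^V$, and $Z\in X_\xi$ for some $\xi$. But then no node of the chain with second coordinate above $\xi$ is new. $\square$ (Claim 1)

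By 1.3, a c.c.c. forcing adds $f:T\to\omega$ which is positive exactly on the new nodes and is injective on every chain of new nodes.

Let $\alpha<\omega_1$ be a limit. By continuity, each element of $M_\alpha$ has the form $\pi_{\beta\alpha}(e_\beta(n))$ with $\beta<\alpha$ and $n<\omega$. Well-order $M_\alpha$ by comparing the lexicographically least such pairs $(\beta,n)$. As $X_\alpha$ is not full, there is a least $(\bar\gamma,b)\in M_\alpha$ for which
$$z=k(M_\alpha,\bar\gamma,b)$$
is defined. Put $\gamma=\pi_\alpha(\bar\gamma)$ and $Z=\pi_\alpha[z]$. Then $Z\in V$. The nodes
$$t^\alpha_\beta=(\gamma,\beta,Z\cap X_\beta)\qquad(\beta<\alpha,\ \gamma\in X_\beta)$$
thus form a chain in $T$.

*Claim 2.* $t^\alpha_\beta$ is new for cofinally many $\beta<\alpha$.

Proof. Suppose not. Then there is $\eta<\alpha$ such that for each $\beta\in[\eta,\alpha)$ we can choose $\xi(\beta)<\beta$ and $Z_\beta\in X_{\xi(\beta)}$ with $Z_\beta\subseteq\gamma$ and $Z_\beta\cap X_\beta=Z\cap X_\beta$.

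We show by induction that $Z_\beta=Z_\eta$. Let $\beta>\eta$, and put $\xi=\max(\xi(\beta),\eta)<\beta$. Both $Z_\beta$ and $Z_\xi=Z_\eta$ belong to $X_\xi$, and both have intersection $Z\cap X_\xi$ with $X_\xi$. Since $X_\xi\prec H_\theta^V$, they are equal.

It follows that $Z_\eta\cap X_\alpha=Z$. So $z=\pi_\alpha^{-1}(Z_\eta)\in M_\alpha$, contrary to the choice of $z$. $\square$ (Claim 2)

Let $(\beta^\alpha_n:n<\omega)$ list those $\beta$ with $f(t^\alpha_\beta)>0$, in the order of increasing value of $f$. By Claim 2, $\sup_n\beta^\alpha_n=\alpha$. Now define the following reals.

- For $t=(\gamma,\beta,s)\in T$, let $\hat t=(0,u_\beta,n,\{m:\pi_\beta(e_\beta(m))\in s\})$, where $\pi_\beta(e_\beta(n))=\gamma$.
- For $\beta<\omega_1$, let $r_{\beta+1}=(1,u_\beta)$.
- For limit $\alpha<\omega_1$, let $r_\alpha=(2,(u_{\beta^\alpha_n}:n<\omega))$.

These reals are pairwise distinct, because $u_\beta$ determines $\beta$. By 1.4, a further c.c.c. forcing adds a real $x$ such that
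$$\Phi_x(\hat t)=\{f(t)\}\quad(t\in T),\qquad \Phi_x(r_\alpha)=u_\alpha\quad(0<\alpha<\omega_1).$$
Let $\dot Q$ name the iteration of these two c.c.c. forcings, let $W$ be the final model, and let $k^*$ be as in the statement.

We recover the $u_\alpha$ by a recursion inside $L(\mathbb R)^W$, with parameters $u_0$, $x$ and $k^*$. At successors, $u_{\beta+1}=\Phi_x((1,u_\beta))$.

Let $\alpha$ be a limit, and suppose $(u_\beta:\beta<\alpha)$ is given. It provides the maps $e_\beta$ and the system $(M_\beta,\pi_{\xi\beta}:\xi<\beta<\alpha)$. The transitive direct limit of this system is $M_\alpha$, with limit maps $\pi_{\beta\alpha}$. So we obtain the well-ordering of $M_\alpha$ used above. Since $M_\alpha\in V$, the function $k^*$ yields the correct $\bar\gamma$, $b$ and $z$.

The node $t^\alpha_\beta$ is defined exactly if $\bar\gamma=\pi_{\beta\alpha}(e_\beta(n))$ for some $n$, and in that case
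$$\widehat{t^\alpha_\beta}=(0,u_\beta,n,\{m:\pi_{\beta\alpha}(e_\beta(m))\in z\}).$$
Applying $\Phi_x$ gives the values $f(t^\alpha_\beta)$. These give $(\beta^\alpha_n:n<\omega)$, then $r_\alpha$, and finally $u_\alpha=\Phi_x(r_\alpha)$.

Thus $(u_\alpha:\alpha<\omega_1)\in L(\mathbb R)^W$. This is a sequence of distinct reals, and $\omega_1^W=\omega_1^V$. The transitive direct limit of the whole system $(M_\alpha,\pi_{\beta\alpha})$ is $H_\theta^V$, which therefore also belongs to $L(\mathbb R)^W$. $\square$ (3.2)

**Theorem 3.3** *Let $\mathcal F$ be the class of proper, of stationary set preserving, or of reasonable posets. Suppose that either $L(\mathbb R)$ is absolute under $\mathcal F$, or else $V\neq L(\mathbb R)$ and the anti coding theorem holds for $\mathcal F$. Then for all sufficiently large regular $\theta$ we have, respectively:*

(a) *the full $X\prec H_\theta$ form a stationary set;*

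(b) *there are a stationary $S\subseteq\omega_1$ and a club $C$ such that all $X\in C$ with $X\cap\omega_1\in S$ are full;*

(c) *the full $X\prec H_\theta$ contain a club.*

*In particular, $(\dagger)$ holds in the last two cases.*

Proof. Let $E$ be the set of countable $X\prec H_\theta$ which are not full, and suppose the conclusion fails at $\theta$. Then $E$, respectively, contains a club, is projective stationary, or is stationary. By 3.1(a), $P_E\in\mathcal F$. Hence $P_E*\dot Q\in\mathcal F$ for every name $\dot Q$ for a c.c.c. poset.

Suppose first that $L(\mathbb R)$ is absolute under $\mathcal F$. Apply 3.2 to $k_0$, and let $k^*$ be the canonical key function of $W$. For $M,\gamma,b,z\in HC^V$, the statements "$k_0(M,\gamma,b)=z$" and "$k_0(M,\gamma,b)$ is undefined" are statements in $L(\mathbb R)$ about reals of $V$ coding these objects. So $k^*$ agrees with $k_0$ on $V$. Then $L(\mathbb R)^W$ has an $\omega_1$-sequence of distinct reals. By absoluteness $L(\mathbb R)^V$ has one too, contradicting 1.5.

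Now suppose that $V\neq L(\mathbb R)$ and that the anti coding theorem holds for $\mathcal F$. Every set is coded by a set of ordinals, so there is a set of ordinals $A\notin L(\mathbb R)$. We may assume $A\in H_\theta$. By Replacement, there is a set of ordinals $D\in\mathcal H$ such that
$$\mathcal P(\gamma)\cap\mathcal H[b]=\mathcal P(\gamma)\cap L[D,b]\quad\text{for all } b\subseteq\gamma<\omega_1.$$
Let $k$ be the key function which picks least elements in the order of constructibility of $L[D,b]$, and apply 3.2. The anti coding theorem gives $D\in L(\mathbb R)^W$. So the same definition from $D$ yields a suitable $k^*$. But then $A\in H_\theta^V\subseteq L(\mathbb R)^W$, which contradicts the anti coding theorem. $\square$ (3.3)

Part (a) contains Schindler's lower bound. Let $X$ be full, and let $\lambda\in X$ be regular in $L$ with $\lambda>\omega_1$. Then $(\bar\lambda^+)^L\leq M_X\cap\mathrm{Ord}$, so $\bar\lambda$ is regular in $L$. Moreover, $\pi_X$ restricts to an elementary map $L_{\bar\lambda}\to L_\lambda$ which sends its critical point to $\omega_1^V$. By absoluteness of well-foundedness, such a map exists in a collapse extension of $L$. This is the usual characterization of the remarkability of $\omega_1^V$ in $L$.

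## 4 A Woodin cardinal.

**Lemma 4.1** *Assume $(\dagger)$. Then every set has a sharp.*

Proof. Suppose that $a$ is a set of ordinals without a sharp. Let $\lambda>\sup a$ be a singular cardinal. By Jensen's covering lemma, $(\lambda^+)^{L[a]}=\lambda^+$. Take $X,X'$ from 2.4 with $y=a$ and $\theta>2^\lambda$. The two collapses give the same $\bar\lambda$ and the same $\bar a$.

By elementarity, $\mathrm{otp}(X\cap\lambda^+)\leq(\bar\lambda^+)^{L[\bar a]}$. If $b$ is as in 2.2, then $\bar a\in\mathcal H[b]$, which gives the reverse inequality. The same applies to $X'$. So $X\cap\lambda^+$ and $X'\cap\lambda^+$ have the same order type, a contradiction. $\square$ (4.1)

The parameter $\bar a$ was common to both hulls in this proof. In the next proof the two hulls give different models $\mathcal H[b]$, but these share a ground model.

**Theorem 4.2** *Assume $(\dagger)$. Then every real belongs to an inner model with a Woodin cardinal.*

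Proof. Suppose that $x$ is a counterexample. The hypothesis of 1.2 then holds in every inner model of ZFC containing $x$. Put
$$\mathcal K=K(x)^{\mathcal H[x]}.$$
Let $\lambda=\aleph_\omega$, and take $X,X'$ from 2.4 with $y=x$ and $\theta>2^\lambda$. The two collapses give the same $\bar\lambda$.

Let $b$ be given by 2.2 for $X$. Then $x\in\mathcal H[b]$, so by 1.1 $\mathcal H[b]$ is a set-generic extension of $\mathcal H[x]$. By 1.2(a), $K(x)^{\mathcal H[b]}=\mathcal K$. Since $\bar\lambda$ is a singular cardinal of $\mathcal H[b]$, we may apply 1.2(b) in that model to get
$$\mathrm{otp}(X\cap\lambda^+)=(\bar\lambda^+)^{\mathcal H[b]}=(\bar\lambda^+)^{\mathcal K}.$$
The right-hand side does not depend on $b$. The same argument for $X'$ gives $\mathrm{otp}(X'\cap\lambda^+)=(\bar\lambda^+)^{\mathcal K}$. This contradicts the choice of $X$ and $X'$. $\square$ (4.2)

It remains to pass to generic extensions and to derive determinacy. We use three known theorems.

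- (Martin, Solovay [MS69]) If every real has a sharp, then a universal $\Pi^1_2$ set is the projection of a tree on ordinals which is definable in $L(\mathbb R)$. Hence every inner model including $\mathcal H$ is $\Sigma^1_3$-correct.
- (Woodin; see [Ne10, §6]) If $\delta$ is a Woodin cardinal and $x$ is a real, then $\mathrm{Col}(\omega,\delta)$ forces $\Delta^1_2(x)$ determinacy.
- (Martin; see [KS85]) $\boldsymbol\Delta^1_2$ determinacy implies $\boldsymbol\Pi^1_2$ determinacy.

**Theorem 4.3** *Assume $(\dagger)$. In $V$ and in every set-generic extension, every real belongs to an inner model with a Woodin cardinal, and $\boldsymbol\Pi^1_2$ determinacy holds.*

Proof. Let $\Psi$ be the following statement: for every real $x$ there are $\delta<\omega_1$ and $A\subseteq\delta$ such that $x\in L_\delta[A]$ and $\delta$ is Woodin in $L[A]$. The last clause says that $\delta$ is Woodin in $L_\eta[A]$ for all countable limit $\eta>\delta$. So $\Psi$ is $\Pi^1_4$.

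We first check $\Psi$ in $V$. Given $x$, by 4.2 there is an inner model $N\ni x$ with a Woodin cardinal $\delta$. Let $A\in N$ be a subset of $\delta$ with $V_\delta^N=L_\delta[A]$. Then $\delta$ is Woodin in $L[A]$. By 4.1, $A^\sharp$ exists. Collapsing a countable elementary submodel of $A^\sharp$ which contains $x$ gives a countable witness.

Next let $P$ be a poset, without loss of generality on an uncountable cardinal $\lambda$. Let $\theta>2^\lambda$ be large, let $X\prec H_\theta$ be full with $P,\lambda\in X$, and let $b$ be as in 2.2. Let $g\in V$ be $\bar P$-generic over $M_X$. Subsets of $\bar P$ and nice names for reals are coded by subsets of $\bar\lambda$. So $g$ is generic over $\mathcal H[b]$, and the models $M_X[g]$ and $\mathcal H[b][g]$ have the same reals.

The second model is $\Sigma^1_3$-correct, and therefore satisfies $\Psi$. Hence $M_X[g]\models\Psi$. As $g$ can be chosen to contain any given condition, $\bar P$ forces $\Psi$ over $M_X$. By elementarity, $P$ forces $\Psi$ over $V$.

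Finally, work in any set-generic extension. There $\Psi$ holds, and every set still has a sharp. Let a game be given by two complementary $\Pi^1_2(x)$ formulae, one for each player, and take $\delta,A$ for $x$ as in $\Psi$. Since $A^\sharp$ exists, there is a $\mathrm{Col}(\omega,\delta)$-generic $g$ over $L[A]$.

By Shoenfield absoluteness, the two formulae are complementary in $L[A][g]$. By Woodin's theorem, one of the players has a winning strategy there. That this strategy wins is a $\Pi^1_2$ statement, so it is true. We have shown $\boldsymbol\Delta^1_2$ determinacy, and Martin's theorem finishes the proof. $\square$ (4.3)

Together with 3.3 and 4.1, this proves Theorem 0.3 under each of the hypotheses (1), (2) and (3).

## 5 Universally Baire sets.

Recall from [FMW92] that a set of reals $A$ is universally Baire if for every poset there are trees $T,U$ with $A=p[T]$ whose projections are complements in every extension by that poset.

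**Theorem 5.1** *If every set of reals in $L(\mathbb R)$ is universally Baire, then for every regular $\theta\geq\omega_2$ the full $X\prec H_\theta$ contain a club. In particular, $(\dagger)$ holds.*

Proof. Let $A\in L(\mathbb R)$ be the set of all $(w,n)$ such that the real $w$ codes a tuple $(M,\gamma,b,e)$, where $e:\omega\to\gamma$ is onto, $k_0(M,\gamma,b)$ is defined, and $e(n)\in k_0(M,\gamma,b)$. Let $T,U$ witness that $A$ is universally Baire for $\mathrm{Col}(\omega,H_\theta)$. Let $\chi$ be large and regular, and let $Y\prec H_\chi$ be countable with $\theta,T,U\in Y$. It suffices to show that $X=Y\cap H_\theta$ is full.

Notice that $M_X\in M_Y$, and that these two models have the same subsets of each ordinal of $M_X$. Suppose that $z=k_0(M_X,\gamma,b)$ is defined for some $(\gamma,b)\in M_X$.

Let $g\in V$ be $\mathrm{Col}(\omega,M_X)$-generic over $M_Y$. The collapses of $T$ and $U$ have complementary projections in $M_Y[g]$, and these projections are included in $p[T]$ and $p[U]$ respectively. So $A\cap M_Y[g]\in M_Y[g]$. This model also has a real coding $(M_X,\gamma,b,e)$ for some surjection $e:\omega\to\gamma$. Hence $z\in M_Y[g]$.

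Applying this to two mutually generic filters gives $z\in M_Y$. Then $z\in M_X$, a contradiction. $\square$ (5.1)

By 4.1 and 4.3, this completes the proof of Theorem 0.3.

The following remains open.

**Question 5.2** Does $(\dagger)$, or any of the hypotheses of 0.3, imply $\mathrm{AD}^{L(\mathbb R)}$?

To obtain a second Woodin cardinal, one would like to repeat 4.2 with the core model relative to the operator $a\mapsto M_1^\sharp(a)$. Its invariance between $\mathcal H[x]$ and $\mathcal H[b]$ calls for closure of these models under that operator beyond the size of the Vopěnka algebra. Our argument gives no such closure, and $L(\mathbb R)$ itself does not even contain $\mathbb R^\sharp$.
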